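# SOLVABILITY OF THE OPTIMAL REINSURANCE/INVESTMENT PROBLEM FOR GENERAL INSURANCE MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the utility optimization problem for the non-Markovian insurance model of Liu and Ma, for nondecreasing concave utilities that need be neither truncated nor smooth. Whenever the value is finite, a strategy is optimal if and only if it is part of a solution of a forward–backward SDE with constrained jumps. This equation is solvable for every initial reserve under the standard finiteness condition of duality theory. We then show that its forward component defines a true pricing measure, with no condition on the risk aversion of the terminal utility. This uses the independence of market and claims and a mild condition on the utility of consumption. Two counterexamples show that neither hypothesis can be removed.

**1. Introduction.** Liu and Ma [16] consider an insurer who invests, consumes, and retains a fraction $\alpha(t,z)\in[0,1]$ of each claim, while keeping the reserve nonnegative. The coefficients are random, and the constraint on $\alpha$ does not scale with the reserve. Their main result [16, Theorem 6.5] relates optimality to a forward–backward SDE (FBSDE). It requires a truncated terminal utility, and it leaves the solvability of the FBSDE open.

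There is a further obstacle. The plan in that theorem is generated by one fixed state-price density, and it is feasible only if the constraint on $\alpha$ does not bind. For large reserves the stated equivalence can fail (Remark 5.4). The remedy is to let the multiplier of the constraint perturb the claim intensity instead of the discount rate.

Duality with constraints on amounts is due to Cuoco [2], Föllmer–Kramkov [4] and Mnif–Pham [18]. Touzi [21] and Mnif [17] apply it to insurance demand. For finitely many assets, Larsen–Žitković [14] obtain a primal optimizer and a finitely additive dual optimizer. Local martingale representations are known for continuous markets [13, 5]. FBSDE characterizations of optimality appear in [6, 15, 19], and non-Markovian reinsurance problems are solved for exponential and mean–variance criteria in [1, 20]. Constrained FBSDEs for reinsurance are also the subject of the thesis [22], which we have not been able to consult.

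Whether the dual optimizer is a *true* martingale is a more delicate question. The closest result is that of Kramkov–Weston [12], for unconstrained markets. It assumes, in essence, that relative risk aversion is bounded away from zero and infinity, and it needs this even when the market price of risk is bounded.

We have two main results. Theorem 5.2 gives an exact FBSDE characterization together with existence and uniqueness. It needs no truncation, and no deductible or benefit limit. Its primal part uses the methods of [10, 11, 18]; the additional point is that the dual optimizer solves an SDE. Theorem 6.3 shows that this optimizer is a true martingale, without any bound on the risk aversion of the terminal utility. The idea is that mass can escape only through claims at which the density has a large relative jump. The reserve does not move at such a claim. This forces the inverse marginal utility to be almost flat, and flatness preserves a fixed fraction of the mass.

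Section 2 sets up the model, and Section 3 introduces the state-price densities. Section 4 determines which plans can be financed. Section 5 solves the optimization problem, Section 6 constructs the pricing measure, and Section 7 contains the counterexamples.

**2. Preliminaries and the reserve model.** Let $W$ be a $d$-dimensional Brownian motion. Let $N$ be an independent Poisson random measure on $[0,T]\times\mathbb R_+$ with compensator $\hat N(dt\,dz)=\nu(dz)dt$, where $\lambda=\nu(\mathbb R_+)<\infty$. They generate the augmented filtration $\mathbf F$, and $W$ alone generates $\mathbf F^W$. Write $E_\tau=E[\,\cdot\,|\mathcal F_\tau]$.

The claim times are $T_1<T_2<\cdots$, with $T_n=\infty$ if there are fewer than $n$ claims, and $N_t$ counts the claims up to $t$. We write $g*\mu_t=\int_0^t\int g\,d\mu$. Relations between predictable fields are understood $\hat N\otimes P$-a.e. They then hold almost surely at every claim.

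(H1) The claim size $f(t,z)$ and the loading $\rho(t,z)$ are nonnegative predictable fields, $\rho\le\bar\rho$ for a constant $\bar\rho$, and $\int f(t,z)\nu(dz)$ is bounded.

(H2) The interest rate $r$ and the risk premium $\theta$ are bounded and predictable.

Put $W^0=W+\int_0^\cdot\theta\,ds$, $\hat N^\rho=(1+\rho)\hat N$, $\tilde N=N-\hat N$ and $\tilde N^\rho=N-\hat N^\rho$.

DEFINITION 2.1. A strategy $(\varphi,\alpha,D)$ consists of a predictable process $\varphi$, a predictable field $0\le\alpha\le1$ and a progressive process $D\ge0$, with $\int_0^T(|\varphi|^2+D)dt<\infty$ a.s. It is *admissible at* $x$ if the reserve
$$X_t=x+\int_0^t(rX-D)\,ds+\int_0^t\varphi\cdot dW^0-(\alpha f)*\tilde N^\rho_t\tag{2.1}$$
is nonnegative. Its *plan* is the process $C$ given by $C_t=D_t$ for $t<T$ and $C_T=X_T$.

This is equation (2.15) of [16], with $\varphi=X\sigma^*\pi$. We do not impose their moment conditions on $\varphi$ and $D$; see Remark 4.2.

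Let $\kappa=dt+\delta_T$. Integrals $\int_t^T d\kappa$ are over $[t,T]$, and $\langle Y,C\rangle=E\int_0^TYC\,d\kappa$. Define
$$\gamma_t=e^{-\int_0^tr\,ds},\quad Z=\mathcal E\Big(-\int\theta\cdot dW\Big),\quad R=\mathcal E(\rho*\tilde N),\quad G=\gamma Z,\quad H=GR.$$
With $k=e^{\|r\|_\infty T}$ and $K=e^{\bar\rho\lambda T}$ we have
$$1/k\le\gamma_s/\gamma_t\le k,\qquad R_s/R_t\ge1/K\qquad(t\le s).\tag{2.2}$$
Under $dQ=Z_TR_T\,dP$, the process $W^0$ is a Brownian motion and $N$ has compensator $\hat N^\rho$. Every $Q$-local martingale is a constant plus integrals against $W^0$ and $\tilde N^\rho$ [7, Chapter III]. We use three further classical results.

* *Komlós* [8]. A sequence $(g_n)$ bounded in $L^1$ of a finite measure has forward convex combinations $\hat g_n\in\operatorname{conv}(g_n,g_{n+1},\dots)$ that converge a.e. to an integrable limit.
* *Minimax* [3]. Let $A$ be a compact convex subset of a Hausdorff topological vector space, and let $B$ be convex. If a real function on $A\times B$ is convex and lower semicontinuous on $A$ and concave on $B$, then $\min_A\sup_B=\sup_B\min_A$.
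* *Superhedging* [9]. Let $\mathcal Q$ be the set of probabilities $Q'\sim P$ under which $W^0$ is a local martingale. If $\xi$ is bounded below and $\sup_{\mathcal Q}E^{Q'}\xi\le x$, then $x+\int_0^T\phi\cdot dW^0\ge\xi$ for some predictable $\phi$ whose integral process is bounded below.

Assumptions (H1) and (H2) are in force throughout.

**3. Admissible strategies and state-price densities.** We first enlarge the density $H$ of [16] to a convex cone.

DEFINITION 3.1. Let $\mathcal Y$ be the set of nonnegative processes
$$Y_t=Y_0-\int_0^tY(r\,ds+\theta\cdot dW)+(\rho Y_-+w)*\tilde N_t,\tag{3.1}$$
where $w$ is predictable and $|w|*\hat N_T<\infty$ a.s. Set $\Pi(Y)=E[(fw^-)*\hat N_T]$.

The process $H$ corresponds to $w=0$. The functional $\Pi$ is convex and positively homogeneous. We write
$$\bar Y=Y/\gamma,\qquad L=Y/G,\qquad M=Y/H.$$
Itô's formula shows that (3.1) is equivalent to
$$M=Y_0+m*\tilde N^\rho,\qquad m=\frac{w}{(1+\rho)H_-}.\tag{3.2}$$
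It also shows that $L-L_0$ is an integral against $\tilde N$ alone. The process $\bar Y$ is a nonnegative local martingale, so $EY_t\le kY_0$. Nonnegativity after a jump gives $m\ge-M_-$. Hence $w^-\le(1+\bar\rho)Y_-$ and $\Pi(Y)<\infty$.

LEMMA 3.2. *There is a constant $c$ such that $E^Q[(2^{-N_-}|m|)*\hat N^\rho_T]\le cY_0$ for all $Y\in\mathcal Y$. For each $n$, the process $\bar Y$ stopped at $T_n$ is a martingale.*

PROOF. We have $|m|\le(M_-+m)+M_-$, and $M$ is a $Q$-supermartingale. The first term contributes $\sum_n2^{1-n}E^Q[M_{T_n};T_n\le T]\le2Y_0$. The second contributes at most $(1+\bar\rho)\lambda TY_0$. In particular $E^Q[|m|*\hat N^\rho_{T_n\wedge T}]<\infty$, so $M$ stopped at $T_n$ is a $Q$-martingale. Since $\bar Y=ZRM$, the second assertion follows. □

LEMMA 3.3. *For an admissible strategy and $Y\in\mathcal Y$, the process*
$$\Xi_t=Y_tX_t+\int_0^tYD\,ds+(\alpha fw)*\hat N_t$$
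*is a supermartingale. Consequently,*
$$\langle Y,C\rangle\le xY_0+\Pi(Y)-E[(f(\alpha w+w^-))*\hat N_T]\le xY_0+\Pi(Y),\tag{3.3}$$
*and for every stopping time $\tau\le T$,*
$$E_\tau\int_\tau^TGC\,d\kappa\le KG_\tau X_\tau.\tag{3.4}$$

PROOF. Admissibility gives $\alpha f\le X_-$, so the last integral in $\Xi$ is finite. By Itô's formula $\Xi$ is a local martingale. It is bounded below by the integrable variable $-(fw^-)*\hat N_T$, so it is a supermartingale. This gives (3.3), because $\alpha w+w^-\ge0$. For (3.4), take $Y=H$ and use (2.2). □

The next lemma is the reason why finitely additive measures will not be needed.

LEMMA 3.4. *Let $Y^n\in\mathcal Y$ with $\sup_nY^n_0<\infty$. There are forward convex combinations $\hat Y^n$ and $Y\in\mathcal Y$ such that*
$$\hat Y^n_0\to Y_0,\qquad\Pi(Y)\le\liminf_n\Pi(\hat Y^n),\qquad\limsup_n\hat Y^n_t\le Y_t\ \text{ for all }t,\text{ a.s.}$$

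PROOF. By Lemma 3.2 and Komlós' theorem, we may pass to convex combinations and assume that $Y_0^n\to y$ and $m^n\to m$ a.e., with $|m|*\hat N_T<\infty$ a.s. Then $m^n\to m$ at each of the finitely many claims. Since $m^n\ge-M^n_-$,
$$M^n_t\le Y^n_0+|m^n|*N_T+(1+\bar\rho)\lambda\int_0^tM^n_s\,ds.$$
Gronwall's inequality gives $\sup_{n,t}M^n_t<\infty$ a.s. On almost every path, the $m^n$ are therefore uniformly bounded below. Fatou's lemma, applied to $m^n*\hat N^\rho_t$, yields
$$0\le\limsup_nM^n_t\le y+m*\tilde N^\rho_t=:M_t.$$
Take $Y=HM$. The inequality for $\Pi$ also follows from Fatou's lemma. □

**4. Existence of admissible strategies.** We now show that the budget constraints (3.3) are sufficient as well as necessary. This replaces the sufficient condition in [16, Theorem 5.2].

THEOREM 4.1. *Let $C\ge0$ be progressive and $x\ge0$. There is a strategy admissible at $x$ with $D=C$ on $[0,T)$ and $X_T\ge C_T$ if and only if*
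$$\langle Y,C\rangle\le xY_0+\Pi(Y)\qquad\text{for all }Y\in\mathcal Y.\tag{4.1}$$

PROOF. Necessity is (3.3). Assume (4.1), and put $B=\int_0^T\gamma C\,d\kappa$ and $\Gamma^\alpha=(\gamma\alpha f)*\tilde N^\rho$. By (H1), $\Gamma^\alpha$ is a $Q$-martingale bounded below. Let $\Lambda$ be the finite measure $\gamma f\,d\hat N^\rho\,dQ$ on the predictable $\sigma$-field.

Let $Q'\in\mathcal Q$. Its density process with respect to $Q$ has no $W^0$-component, so it equals $M=1+m*\tilde N^\rho$ with $HM\in\mathcal Y$. Under $Q'$ the compensator of $N$ is $(1+m/M_-)\hat N^\rho$. Hence
$$E^{Q'}B=\langle HM,C\rangle,\qquad\Pi(HM)=\int m^-d\Lambda,\qquad E^{Q'}\Gamma^\alpha_T=\int\alpha m\,d\Lambda\in(-\infty,\infty].$$
Consider the functions
$$g(\alpha)=E^{Q'}B+\int\alpha m'\,d\Lambda,\qquad Q'\in\mathcal Q,\quad m'\in L^1(\Lambda),\quad m'\le m.$$
They form a convex family. Each is affine and continuous on the weak\* compact set $\{0\le\alpha\le1\}\subset L^\infty(\Lambda)$. By (4.1),
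$$\min_\alpha g(\alpha)\le E^{Q'}B-\int m^-d\Lambda\le x.$$
The minimax theorem gives a single $\alpha$ with $g(\alpha)\le x$ for all $g$. Taking $m'=m\wedge n$ and letting $n\to\infty$, we get $\sup_{\mathcal Q}E^{Q'}[B+\Gamma^\alpha_T]\le x$.

Let $\phi$ superhedge $B+\Gamma^\alpha_T$, and set $\varphi=\phi/\gamma$ and $D=C$. Then
$$\gamma_tX_t+\int_0^t\gamma D\,ds=x+\int_0^t\phi\cdot dW^0-\Gamma^\alpha_t.$$
It follows that $X_T\ge C_T$. The right side is a $Q$-supermartingale, so $\gamma_tX_t\ge E_t^Q[\gamma_TX_T]\ge0$. □

REMARK 4.2. If $C$ is bounded, we may stop taking risk once the reserve is large enough to pay for $C$ from the bank account. Since $X$ has no upward jumps, it is then bounded, and Itô's formula for $X^2$ gives $E\int|\varphi|^2dt<\infty$. Approximating $C$ by $C\wedge n$ shows that the moment conditions in [16] do not change the value function below. We do not assert that the optimizer satisfies them, but any optimizer in that smaller class is also one in ours.

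**5. Utility optimization.** Write $U(t,\cdot)=U_1(t,\cdot)$ for $t<T$ and $U(T,\cdot)=U_2$.

(H3) The function $U:[0,T]\times[0,\infty)\to[-\infty,\infty)$ is Borel. In its second variable it is nondecreasing, concave, finite on $(0,\infty)$ and right-continuous at $0$. Moreover $\int|U(t,c)|\kappa(dt)<\infty$ for every $c>0$.

This covers the truncated and untruncated preference structures of [16], as well as $U_1=0$. In their model, positive subsistence levels are removed by subtracting from $X$ the price of the subsistence plan, which investment alone replicates.

Let $J(C)=E\int U(t,C_t)\kappa(dt)$, with the value $-\infty$ if the negative part is not integrable. Let $V(x)$ be the supremum of $J$ over the strategies admissible at $x$. A small constant plan shows that $V(x)>-\infty$ for $x>0$. For $y\ge0$ put
$$\tilde U(t,y)=\sup_{c\ge0}\{U(t,c)-cy\},$$
and let $\mathbf I(t,y)$ be the set of maximizers. The dual functional is
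$$\tilde J(Y)=xY_0+\Pi(Y)+E\int\tilde U(t,Y_t)\kappa(dt).$$
It is well defined because $\tilde U(t,y)\ge U(t,1)-y$. For existence we use the analogue of the condition in [11]:

(F) $E\int\tilde U(t,yG_t)^+\kappa(dt)<\infty$ for every $y>0$.

This holds, for instance, if $U(t,c)\le a(1+c^p)$ for some $a$ and some $p\in(0,1)$.

DEFINITION 5.1. Consider the FBSDE
$$\begin{cases}
dY_t=-Y_t(r_t\,dt+\theta_t\cdot dW_t)+\int(\rho Y_{t-}+w)\,\tilde N(dt\,dz),\\[2pt]
dX_t=(r_tX_t-D_t)\,dt+\varphi_t\cdot dW^0_t-\int\alpha f\,\tilde N^\rho(dt\,dz),\\[2pt]
X_T\in\mathbf I(T,Y_T),\qquad D_t\in\mathbf I(t,Y_t),\\[2pt]
0\le\alpha\le1,\qquad f(\alpha w+w^-)=0.
\end{cases}\tag{5.1}$$
A *solution at* $x$ consists of $Y\in\mathcal Y$ and a strategy admissible at $x$ that satisfy (5.1) and the budget equation
$$\langle Y,C\rangle=xY_0+\Pi(Y).\tag{5.2}$$

The last line of (5.1) says that a claim is fully retained where $w<0$ and fully ceded where $w>0$. For a solution, the supermartingale $\Xi$ has constant expectation. Hence, for stopping times $\tau\le T$,
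$$Y_\tau X_\tau=E_\tau\Big[\int_\tau^TYC\,d\kappa-\int_\tau^T\!\!\int fw^-\,d\hat N\Big].\tag{5.3}$$

THEOREM 5.2. *Assume* (H1)–(H3), *and let $x>0$.*

(i) *If $V(x)<\infty$, then $V(x)=\min_{\mathcal Y}\tilde J$, and the minimum is attained.*

(ii) *Let $V(x)<\infty$. An admissible strategy and $Y\in\mathcal Y$ form a solution at $x$ if and only if the strategy is optimal and $Y$ minimizes $\tilde J$. Thus a strategy is optimal exactly when it is part of a solution.*

(iii) *Under* (F), *$V(x)<\infty$ and a solution at $x$ exists.*

(iv) *Let $V(x)<\infty$, and let $\mathbf I(t,y)$ be a singleton for all $t$ and all $y>0$. Suppose that $U_2$ is strictly increasing, or that every $U_1(t,\cdot)$ is. Then $(X,\varphi,\alpha f,D)$ is the same for all solutions. So is $Y$, if every $U_1(t,\cdot)$ is differentiable with $U_1'(t,0+)=\infty$.*

PROOF. For every admissible strategy and every $Y\in\mathcal Y$, (3.3) gives
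$$J(C)\le E\int\tilde U(t,Y_t)\,d\kappa+\langle Y,C\rangle\le\tilde J(Y).\tag{5.4}$$

(i) We use the truncation argument of [10]. Let $\mathcal B_n$ be the set of progressive processes with values in $[1/n,n]$. It is weakly compact in $L^2(\kappa\otimes P)$. The function
$$J(C)-\langle Y,C\rangle+xY_0+\Pi(Y)$$
is convex in $Y$. It is concave and norm-continuous in $C\in\mathcal B_n$, hence weakly upper semicontinuous.

Its infimum over the cone $\mathcal Y$ is $-\infty$ unless $C$ satisfies (4.1). In that case the infimum is $J(C)$, and $J(C)\le V(x)$ by Theorem 4.1. Its supremum over $\mathcal B_n$ is the functional $\tilde J_n(Y)$ obtained from $\tilde J(Y)$ by replacing $\tilde U$ with
$$\tilde U_n(t,y)=\max_{1/n\le c\le n}\{U(t,c)-cy\}.$$
By the minimax theorem there is $Y^n\in\mathcal Y$ with $\tilde J_n(Y^n)\le V(x)+1/n$.

Put $\varepsilon=x/(2k(T+1))$. For large $n$, the choice $c=\varepsilon$ gives $\tilde J_n(Y^n)\ge\int U(t,\varepsilon)d\kappa+xY_0^n/2$. So $(Y_0^n)$ is bounded. Take $\hat Y^n$ and $Y$ from Lemma 3.4.

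The functionals $\tilde J_j$ are convex and increase with $j$, so $\tilde J_j(\hat Y^n)\le V(x)+1/n$ for $n\ge j$. The function $\tilde U_j(t,\cdot)$ is continuous and nonincreasing, and $\tilde U_j(t,y)+y/j\ge U(t,1/j)$. Fatou's lemma therefore gives
$$\tilde J_j(Y)\le V(x)+k(T+1)Y_0/j.$$
Letting $j\to\infty$, monotone convergence yields $\tilde J(Y)\le V(x)$. The reverse inequality is (5.4).

(ii) By (i), the strategy is optimal and $Y$ is a minimizer exactly when both inequalities in (5.4) are equalities. The first equality means that $C_t\in\mathbf I(t,Y_t)$ a.e. The second is (5.2), which by (3.3) implies $f(\alpha w+w^-)=0$.

(iii) For every admissible plan and every $\varepsilon>0$,
$$U(t,C_t)\le\tilde U(t,\varepsilon G_t)^++\varepsilon G_tC_t,\qquad\langle G,C\rangle\le Kx.\tag{5.5}$$
Thus $V(x)<\infty$. By Komlós' theorem and concavity, there is a maximizing sequence $C^n$ converging a.e. to some $C$. The limit satisfies (4.1) by Fatou's lemma.

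Now apply Fatou's lemma to the difference of the two sides of the first inequality in (5.5). This gives $J(C)\ge V(x)-\varepsilon Kx$ for every $\varepsilon>0$. Theorem 4.1 provides an optimal strategy, and (i) and (ii) provide a solution.

(iv) Fix a minimizer $Y$. By (ii) it forms a solution with every optimal strategy. A strictly increasing $U(t,\cdot)$ has $\mathbf I(t,0)=\emptyset$. Since the supermartingale $\bar Y$ is absorbed at $0$, either hypothesis gives $Y_t>0$ for all $t<T$.

Hence $Y$ determines $D$ and $Y_TX_T$. By (5.3) it determines $X$ on $[0,T)$, and $X_T=X_{T-}$ a.s. The continuous martingale part and the jumps of $X$ determine $\varphi$ and $\alpha f$. Under the last hypothesis, $Y_t=U_1'(t,D_t)$ a.e., which determines $Y$. □

REMARK 5.3. Suppose that $r$ and $\theta$ are $\mathbf F^W$-predictable, as in [16]. Then (F) holds if and only if $V$ is finite and $\lim_{x\to\infty}V(x)/x=0$. One direction follows from (5.5). For the other, the plan attaining $\tilde U_n(t,yG_t)$ is replicated by investment alone. Therefore $E\int\tilde U_n(t,yG_t)d\kappa\le\sup_x\{V(x)-xy\}<\infty$, and we let $n\to\infty$.

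REMARK 5.4. Statement (i) of [16, Theorem 6.5] says that $V(x)=J(C)$ for the plan $C_t\in\mathbf I(t,yH_t)$ with $\langle H,C\rangle=x$. Here we read their budget equations with the weight $H$, as in their (6.10).

Take $r=\theta=0$, $f=1$, a constant $\rho>0$, $U_1=\log$, and any good truncated $U_2$. Then $y\to0$ as $x\to\infty$. The price process of $C$ is
$$H_t^{-1}E_t\int_t^THC\,d\kappa=\frac{T-t}{yH_t}+g(t,H_t),$$
with $g(t,\cdot)$ nonincreasing. If $V(x)=J(C)=\tilde J(yH)$, then Theorem 5.2 and (5.3) show that this process is the optimal reserve. But a first claim before $T/2$ lowers it by at least $\rho T/(2(1+\rho)y)$, which exceeds $f=1$ for large $x$. So their statement (i) fails.

On the other hand, their FBSDE (6.19) with $v=0$ decouples, and this price process solves it with an unconstrained $\alpha$. The gap in their proof is that the budget inequality is applied to $\alpha^*$ before $\alpha^*$ is known to lie in $[0,1]$.

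**6. Existence of the optimal pricing measure.** So far $\bar Y=Y/\gamma$ is only a local martingale. In this section we assume (H3), (F), and the following condition, which is part of the model in [16].

(H4) The processes $r$ and $\theta$ are $\mathbf F^W$-predictable.

By (F), after changing $U$ on a $\kappa$-null set, $\mathbf I(t,y)$ is nonempty and compact for $y>0$. Let $I(t,y)$ be its smallest element, and put $\mathcal I(t,y)=\int_t^TI(s,y)\kappa(ds)$. We repeatedly use that
$$(c-c')(y-y')\le0\qquad\text{for }c\in\mathbf I(t,y),\ c'\in\mathbf I(t,y').\tag{6.1}$$
Fix $T'\le T$. The next condition prevents the demand for consumption from concentrating in the immediate future.

(H5) For every $\eta>0$ there are an integer $b\ge1$ and $h>0$ such that
$$\int_t^{(t+h)\wedge T}I(s,by)\,ds\le\eta\,\mathcal I(t,y)\qquad\text{for all }t\le T',\ y\ge b.$$

It holds with $T'=T$, *whatever $U_2$ is*, in each of the following cases:

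* $U_1=0$, or $U_1(t,\cdot)=\zeta(t)U_2$ with $\zeta\ge0$ bounded. Then $I(s,by)\le I(T,y)$ for large $b$.
* $U_1'(t,0+)$ is bounded in $t$. Then $I(s,by)=0$ for $s<T$ and large $b$.
* The relative risk aversion of $U_1$ is at most $p<\infty$. Then $I(s,by)\le b^{-1/p}I(s,y)$ for $s<T$.

It also holds for every $T'<T$ if $U_1(t,c)=\zeta(t)u(c)$, with $u$ arbitrary and $\zeta$ bounded above and away from zero.

For rational $l>0$ define
$$\Phi_t(l)=G_t^{-1}E_t\int_t^TG_sI(s,lG_s)\,\kappa(ds).$$
This is finite by (F), since $\frac y2I(t,y)\le\tilde U(t,y/2)-\tilde U(t,y)$. By (H4) it has a continuous version.

Consider a solution of (5.1), and recall that $L=Y/G$. The measure $N$ remains Poisson when $\mathcal F_T^W$ is added to the filtration at time $0$. So $L$ remains a nonnegative local martingale. For $\mathcal F_\tau\vee\mathcal F^W_T$-measurable $\xi\ge0$ it follows that
$$E_\tau[Y_s\xi]\le L_\tau E_\tau[G_s\xi]\qquad\text{on }\{\tau\le s\}.\tag{6.2}$$

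LEMMA 6.1. *Almost surely, $\Phi_t(l)\le2KX_{t-}$ for all $t\in(0,T]$ and all rational $l>2L_{t-}$.*

PROOF. Let $C'_s=I(s,lG_s)$. By (6.1), $lGC'\le lGC+YC'$. Integrate over $[t,T]$ and apply (3.4) and (6.2) to get
$$l\Phi_t(l)\le lKX_t+L_t\Phi_t(l).$$
Thus $\Phi_t(l)\le2KX_t$ on $\{l\ge2L_t\}$. This holds simultaneously for all rational $t$ and $l$, and we take left limits. □

The second lemma is an inequality of good-$\lambda$ type.

LEMMA 6.2. *For every $\varepsilon>0$ there is a rational $\beta\in(0,1)$ with the following property. Let $\tau$ be a stopping time, let $s\le T$, and put $\xi=G_s/G_\tau$. Let $g\ge0$ be a nonincreasing function on $(0,\infty)$, possibly random and $\mathcal F_\tau$-measurable. Then on $\{\tau\le s\}$,*
$$E_\tau[\xi g(\xi);\xi<\beta]\le\varepsilon E_\tau[\xi g(\beta\xi)],\qquad g(1/\beta)\le2kE_\tau[\xi g(\xi)].\tag{6.3}$$

PROOF. Let $dQ^0=Z_T\,dP$. Up to a factor in $[1/k,k]$, weighting by $\xi$ is the same as passing to $Q^0$. Under $Q^0$, the process $\log G$ has bounded drift and volatility. By Chebyshev's inequality there is $\delta=\delta(\beta)$, tending to $0$ with $\beta$, such that for every stopping time $\sigma$,
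$$Q^0\big(|\log(G_s/G_\sigma)|\ge\tfrac12\log(1/\beta)\,\big|\,\mathcal F_\sigma\big)\le\delta\qquad\text{on }\{\sigma\le s\}.$$
With $\delta\le1/2$ and $\sigma=\tau$, this gives the second inequality.

For the first, the layer-cake formula reduces us to the indicator of an interval with endpoints $0$ and $a>0$. Put $a'=a\wedge\beta$. Let $\sigma$ be the first time after $\tau$ at which $G/G_\tau$ reaches the level $a'/\sqrt\beta$, which is less than $1$. By continuity of $G$,
$$Q^0_\tau(\xi\le a')\le\delta\,Q^0_\tau(\sigma\le s),\qquad Q^0_\tau(\xi<a'/\beta)\ge(1-\delta)\,Q^0_\tau(\sigma\le s).$$
It suffices to choose $\beta$ so that also $k^2\delta/(1-\delta)\le\varepsilon$. □

THEOREM 6.3. *Assume* (H1)–(H5) *and* (F). *For every $x>0$, the FBSDE* (5.1) *has a solution at $x$ for which $Y/\gamma$ is a martingale on $[0,T']$. If $U_2'(0+)=\infty$, every solution has this property.*

PROOF. Start with any solution. If $L_\tau>(1+\bar\rho)L_{\tau-}$ at a claim time $\tau$, then $w>0$ at that claim. Hence $\alpha f=0$ there, and
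$$X_\tau=X_{\tau-}.\tag{6.4}$$

*Step 1: the reserve at zero.* Put $q_1=\max\{2K,1+\bar\rho\}$. Let $\sigma$ be the first claim time with $X_\sigma=0$ and $L_\sigma>q_1L_{\sigma-}$. If $U_2'(0+)=\infty$, then $X_T>0$, so by (3.4) there is no such time.

In general, $X$, $C$ and $\alpha f$ vanish after $\sigma$ by Lemma 3.3, and so does $fw^-=-\alpha fw$. Replace $Y_s$ by $Y_\sigma H_s/H_\sigma$ for $s\ge\sigma$. We check that we still have a solution.

Choose a rational $l\in(2L_{\sigma-},L_\sigma/K)$. By (6.4) and Lemma 6.1, $\Phi_\sigma(l)=0$. Thus $0\in\mathbf I(s,lG_s)$ for a.e. $s\ge\sigma$. The new $Y_s$ exceeds $lG_s$ by (2.2), so $0\in\mathbf I(s,Y_s)$. Neither side of (5.2) changes. We work with this modified solution.

*Step 2: large claims.* Take $\beta$ from Lemma 6.2 with $\varepsilon=1/(8K)$. Take $b$ and $h$ from (H5) with $\eta=1/(32k^2K)$. Set
$$q=\max\{8Kb/\beta^2,\ q_1\},\qquad y_*=4Kb^2/\beta.$$
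Call a claim time $\tau=T_n\le T'$ *large* if $L_\tau>qL_{\tau-}$ and $Y_\tau>y_*$. We show that at a large claim,
$$E_\tau\bar Y_{\tau'}\ge\eta\bar Y_\tau,\qquad\tau'=(\tau+h)\wedge T.\tag{6.5}$$
If $X_\tau=0$, then $\tau=\sigma$. After $\sigma$, the process $\bar Y$ is a multiple of the martingale $ZR$, so (6.5) holds.

Suppose that $X_\tau>0$. Choose an $\mathcal F_\tau$-measurable rational $l\in[L_\tau/(4K),L_\tau/(2K)]$. Then $\beta l\ge\beta^2l/b>2L_{\tau-}$. Lemma 6.1 and (6.4) give
$$\Phi_\tau(\beta l)\le\Phi_\tau(\beta^2l/b)\le2KX_\tau.\tag{6.6}$$
By (5.3), $Y_\tau X_\tau\le E_\tau\int_\tau^TYC\,d\kappa$. We split this integral into three parts.

* On $\{L_s\le l\}$, (3.4) bounds the contribution by $lKG_\tau X_\tau\le Y_\tau X_\tau/2$.
* On $\{L_s>l,\ G_s<\beta G_\tau\}$, (6.1) gives $C_s\le I(s,lG_s)$. By (6.2), the first inequality in (6.3), and (6.6), the contribution is at most $\varepsilon Y_\tau\Phi_\tau(\beta l)\le Y_\tau X_\tau/4$.
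* On the remaining set, $C_s\le I(s,by)$, where $y=\beta lG_\tau/b$. Note that $y\ge b$ because $Y_\tau>y_*$.

Consequently,
$$\tfrac14Y_\tau X_\tau\le\int_\tau^TI(s,by)\,E_\tau[Y_s]\,\kappa(ds).$$
For $s<\tau'$ we use $E_\tau Y_s\le kY_\tau$ and (H5). For $s\ge\tau'$ we use $E_\tau Y_s\le k\gamma_\tau E_\tau\bar Y_{\tau'}$. This gives
$$\tfrac14Y_\tau X_\tau\le k\,\mathcal I(\tau,y)\big(\eta Y_\tau+\gamma_\tau E_\tau\bar Y_{\tau'}\big).$$
The second inequality in (6.3), together with (6.6), shows that
$$\mathcal I(\tau,y)\le2k\Phi_\tau(\beta^2l/b)\le4kKX_\tau.$$
Since $4k^2K=1/(8\eta)$, division by $X_\tau$ proves (6.5).

*Step 3: no mass is lost.* Suppose that $\bar Y$ is a martingale on $[0,t_0]$, and let $t_1=(t_0+h)\wedge T'$. By Lemma 3.2,
$$Y_0=E[\bar Y_{t_1};T_n>t_1]+E[\bar Y_{T_n};T_n\le t_1].$$
The first term tends to $E\bar Y_{t_1}$ as $n\to\infty$. We show that the second tends to $0$ by covering $\{T_n\le t_1\}$ with four events.

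* On $\{T_n\le t_0\}$, the contribution is $E[\bar Y_{t_0};T_n\le t_0]\to0$.
* On $\{L_{T_n}\le qL_{T_n-}\}$, the contributions are summable in $n$. Their sum is at most $q\lambda\int_0^TE\bar Y_t\,dt\le q\lambda TY_0$.
* On $\{Y_{T_n}\le y_*\}$, the contribution is at most $ky_*P(T_n\le T)\to0$.
* At a large claim in $(t_0,t_1]$ we have $\tau'\ge t_1$. By (6.5) and the supermartingale property, the contribution is at most $\eta^{-1}E[\bar Y_{t_1};T_n\le t_1]\to0$.

Thus $E\bar Y_{t_1}=Y_0$, and $\bar Y$ is a martingale on $[0,t_1]$. Starting from $t_0=0$, finitely many steps reach $T'$. □

A lower bound of the form (6.5) is also the route to uniform integrability in [12], where it is derived at all stopping times from the bounds on risk aversion. Here it is needed only at large claims, where (6.4) takes the place of those bounds.

COROLLARY 6.4. *In Theorem 6.3, let $T'=T$, and let $U_2$ be differentiable and strictly increasing with $U_2'(0+)=\infty$. Then the forward component is unique:*
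$$Y_t=\gamma_tE_t[U_2'(X_T)/\gamma_T].$$
*Moreover $d\hat Q=(\bar Y_T/Y_0)\,dP$ defines a probability equivalent to $P$. Under $\hat Q$, the process $W^0$ is a Brownian motion and $N$ has compensator $(1+\rho+w/Y_-)\hat N$.*

PROOF. Fix an optimal strategy. By Theorem 5.2(ii), every minimizer satisfies $Y_T=U_2'(X_T)>0$. Apply Theorem 6.3 and Girsanov's theorem. □

**7. Two counterexamples.** One might expect the conclusion of Theorem 6.3 to hold under (H1)–(H3) and (F) alone. We show that neither (H4) nor (H5) can be dropped. In both examples $r=0$, $d=1$, $\lambda=1$ and $f=1$.

EXAMPLE 7.1 (without (H4)). Let $\rho=0$ and $U_1=0$. Let $U_2'$ be the inverse of $I(y)=e^{-y}/y$. This smooth utility satisfies the Inada conditions, and (F) holds because $U_2'(c)\le1/c$.

Put $\xi=e^{-W_1-1/2}$ and $\Psi(y)=E[\xi I(y\xi)]$. For some constant $c$ and all $y\ge e$,
$$\Psi(y)\ge(ey)^{-1}P(\xi\le1/y)\ge e^{-c(\log y)^2}.$$
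Define $y_n=e^{n^2}$, $y_n'=e^n$, $x_n=I(y'_n)$, and
$$p_n=\frac{y_{n-1}-y'_n}{y_n-y'_n},\qquad\pi_n=\frac{x_n-x_{n+1}}{\Psi(y_n)-x_{n+1}}.$$
For $n\ge n_0$, with $n_0$ large, both sequences lie in $(0,1)$ and are summable.

Starting at time $0$, lay out consecutive intervals $A_{n_0},B_{n_0},A_{n_0+1},\dots$ with $|A_n|=|B_n|=-\log(1-p_n)$. Let $T-1$ be their total length. Let $F_n$ be an event of probability $\pi_n$ determined by the increments of $W$ on $B_n$.

Say that stage $n$ is *passed* if $A_n$ contains a claim and $F_n$ fails. Let $S_n$ be the event that stages $n_0,\dots,n$ are all passed, with $S_{n_0-1}=\Omega$. Set $\theta=1$ on $(T-1,T]$ if the first stage not passed has a claim in its interval $A_n$. Set $\theta=0$ otherwise.

We construct a solution with $x=x_{n_0}$, $Y_0=y_{n_0-1}$ and $\alpha=D=0$. On $S_{n-1}$, keep $X=x_n$ during $A_n$. On this interval let $Y$ be the martingale that starts at $y_{n-1}$ and ends at $y_n$ if a claim occurs, and at $y_n'$ otherwise. Its jumps are upward, so $w\ge0$.

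* If there is no claim, keep $X=I(y_n')$ and $Y=y_n'$ until $T$.
* If there is a claim, keep $Y=y_n$ during $B_n$. Let $X$ be the Brownian martingale that starts at $x_n$ and ends at $\Psi(y_n)$ on $F_n$, and at $x_{n+1}$ otherwise. On $F_n$, continue with $Y=y_nZ$ and replicate $I(y_nZ_T)$, which costs $\Psi(y_n)$. Otherwise go to the next stage.

Almost surely only finitely many stages occur, and (5.1) holds. We have $\Pi(Y)=0$ and
$$E[X_TY_T;S_n^c]=xY_0-x_{n+1}y_nP(S_n)\to xY_0,$$
so (5.2) holds. However, $EY_T=Y_0-\lim_ny_nP(S_n)$, and
$$\lim_ny_nP(S_n)=Y_0\prod_{j\ge n_0}(1-\pi_j)\Big(1-(1-p_j)\frac{y_j'}{y_{j-1}}\Big)>0.$$
So $Y$ is not a martingale.

Any other minimizer $Y'$ forms a solution with this strategy. Hence $Y_T'=U_2'(X_T)=Y_T$. Since $\alpha=0$ we have $\Pi(Y')=0$, and (5.2) gives $Y'_0=Y_0$. Therefore *no* solution has a martingale forward component.

The construction works equally well with $f=0$. So the bounds on risk aversion in [12] cannot simply be omitted, even for a continuous stock with bounded market price of risk.

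EXAMPLE 7.2 (without (H5)). Let $\theta=0$ and $T=4$. Starting at $0$, lay out consecutive intervals $A_n,B_n,B_n'$, $n\ge1$, each of length $\varepsilon_n=2^{-n}$. Let $S_n$ be the event that each of $A_1,\dots,A_n$ contains a claim, with $S_0=\Omega$. Put $y_n=1+1/P(S_n)$.

Set $\rho=1$ on $B_n\times(S_{n-1}\setminus S_n)$, and $\rho=0$ elsewhere. On $S_{n-1}\setminus S_n$, the process $R$ equals $h_n=2^{N(B_n)}e^{-\varepsilon_n}$ after $B_n$, where $N(B_n)$ counts the claims in $B_n$. Let $Q_n$ be $Q$ conditioned on this event, and put $\pi_n=Q_n(h_n>y_n)\in(0,1)$. Choose $c_n>0$ with
$$\sum_ny_nc_n\le1,\qquad\sum_{j>n}c_j<c_n\min\{\pi_n,1-\pi_n\}.$$
Define $U(t,c)=y_n\min\{c,c_n/\varepsilon_n\}$ for $t\in B_n'$, and $U=0$ at all other times. Then (H1)–(H4) and (F) hold. Put
$$\xi_n=\sum_{j\ge n}c_j1_{\{h_n\le y_j\}},\qquad x_n=E^{Q_n}\xi_n.$$
The choice of $(c_n)$ gives $0<x_n-x_{n+1}<c_n$.

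Start from $x=x_1$ and $Y_0=2$. On $S_{n-1}$, keep $X=x_n$ and $\alpha=0$ during $A_n$. On this interval let $Y$ be the martingale that starts at $y_{n-1}$ and ends at $y_n$ if a claim occurs, and at $1$ otherwise.

* If there is no claim, continue with $Y=R$ and replicate $\xi_n$ during $B_n$. This needs only $0\le\alpha\le1$, because $\xi_n\in[0,1]$ is nonincreasing in $N(B_n)$. Then consume the amount $c_j1_{\{h_n\le y_j\}}$ evenly over $B_j'$, for each $j\ge n$.
* If there is a claim, keep $Y=y_n$. Consume $x_n-x_{n+1}$ evenly over $B_n'$, and go to the next stage.

Again $w\ge0$ and (5.1) holds. Equation (5.2) holds because the remainder after $n$ stages is $x_{n+1}y_nP(S_n)\le2x_{n+1}\to0$.

On $B_n'\times S_n$, the consumption rate lies strictly between $0$ and $c_n/\varepsilon_n$. By Theorem 5.2(ii), every minimizer $Y'$ equals $y_n$ a.e. on this set. Thus $E[Y'_{t_n};S_n]\ge1$ for some $t_n\in B_n'$, while $P(S_n)\to0$. So $Y'$ is not uniformly integrable, and it is not a martingale on $[0,T]$.
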